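\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\Up}{\Upsilon}
\newcommand{\com}{\mathrm{com}}
\newcommand{\var}{\mathrm{var}}
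\newcommand{\tn}{|\!|\!|}
\newcommand{\1}{\mathbf 1}
\newcommand{\wick}[1]{{:}#1{:}}

\title[The harmonic $\Phi^4_3$ model at every coupling]{On the parabolic $\Phi^4_3$ model for the harmonic oscillator: Gibbs measure and ergodicity at every coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the renormalized equation
\[
\partial_tX+HX=-\la X^3+(\infty+\mu)X+\xi,\qquad t>0,\quad x\in\R^3,
\]
where $H=-\Delta+|x|^2$ and $\xi$ is a space-time white noise. Deya, Fukuizumi and Thomann solved it locally, then globally, and proved that its invariant measure is unique when $\la$ is small. We prove uniqueness for all $\la>0$ and $\mu\in\R$. We identify the invariant measure as the limit of the Gibbs measures with ultraviolet cutoff, and show that it is reversible. The law of the solution converges to it in total variation, uniformly in the initial condition, at a rate which is exactly the spectral gap. Solutions driven by the same noise synchronise exponentially fast.
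\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and main result}

The subject of this article is the long-time behaviour of
\begin{equation}\label{formal}
\partial_tX+HX=-\la X^3+\mu X+\xi,\qquad t>0,\quad x\in\R^3,\qquad H:=-\Delta+|x|^2,
\end{equation}
where $\la>0$, $\mu\in\R$, and $\xi=\partial_tW$ is a space-time white noise. This is the real, dissipative form of the stochastic Gross--Pitaevskii equation, a model for a trapped Bose gas at positive temperature with chemical potential $\mu$. The noise is so rough that the equation has to be renormalized. One expects the renormalized dynamics to relax to a Gibbs measure.

For the Laplacian, much is known:

\noindent$\bullet$ local solutions on the torus were built in \cite{Hai,CC}, the second paper using the paracontrolled calculus of \cite{GIP}, and bounds independent of the initial condition were found in \cite{MW,MoW};

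\noindent$\bullet$ exponential ergodicity on the torus follows from these bounds, the strong Feller property \cite{HM} and the support theorem \cite{HS} (see \cite{TW} in dimension two), and synchronisation was deduced in \cite{GT};

\noindent$\bullet$ the link with cutoff Gibbs measures on the torus was studied in \cite{HMa,AK};

\noindent$\bullet$ on closed manifolds, uniqueness of the invariant measure was proved in \cite{Bai};

\noindent$\bullet$ on $\R^3$, uniqueness holds at small coupling \cite{DHYZ}, and is not expected at low temperature, where the model has a phase transition \cite{CGW}.

For the harmonic oscillator, dimensions one and two were treated in \cite{dBDF1,dBDF2}. In dimension three, Deya, Fukuizumi and Thomann \cite{DFT1} constructed the stochastic diagrams and proved that the renormalized approximations converge up to a random time, for initial data of regularity above $\frac12$. In \cite{DFT2} they obtained global solutions from rough data, bounds uniform in the initial condition, and a non-Gaussian invariant measure. \emph{For small $\la$}, they also proved that this measure is unique and that expectations of Lipschitz observables converge exponentially. They point out that their argument stops there. Mackowiak and Minguella \cite{MM} recently gave a local theory for the complex equation in the whole subcritical regime.

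We remove the smallness condition and identify the equilibrium. Put $P_t=e^{-tH}$, with kernel $p_t(x,y)$, and let $\eps_n=2^{-n}$ and $\xi^{(n)}=P_{\eps_n}\xi$. For $r,\delta\ge0$ define
\begin{equation}\label{counter}
\begin{gathered}
G^{(n)}_r(x,y)=\frac12\int_{r+2\eps_n}^\infty p_v(x,y)\,dv,\\
\fc^{(n)}_\delta(x)=3\la G_0^{(n)}(x,x)-18\la^2\int_0^\infty\!dr\int dy\;p_{r+\delta}(x,y)\,G^{(n)}_r(x,y)^2 .
\end{gathered}
\end{equation}
The function $\fc_0^{(n)}$ is the stationary form of the counterterm of \cite{DFT1}. The approximate equation is
\begin{equation}\label{approx}
(\partial_t+H)X^{(n)}=-\la(X^{(n)})^3+(\fc_0^{(n)}+\mu)X^{(n)}+\xi^{(n)},\qquad X^{(n)}_0=\phi .
\end{equation}
Let $\nu_n$ be the centred Gaussian measure with covariance $P_{2\eps_n}(2H)^{-1}$, whose kernel is $G_0^{(n)}$. The cutoff Gibbs measure is the probability measure
\begin{equation}\label{gibbs}
\rho_n(dX)\ \propto\ \exp\Big(-\int_{\R^3}\Big[\frac\la2X^4-(\fc^{(n)}_{2\eps_n}+\mu)X^2\Big]dx\Big)\,\nu_n(dX).
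\end{equation}
Since $p_{r+2\eps_n}=-2\partial_rG_r^{(n)}$, its counterterm is the usual one:
\[
\fc^{(n)}_{2\eps_n}(x)=3\la G^{(n)}_0(x,x)-12\la^2\int G^{(n)}_0(x,y)^3dy .
\]
Fix $\frac12<\al<\frac23$, and let $\cE$ be the closure of the Schwartz space in the harmonic Besov space $\B^{-\al}$ (see Section~\ref{sec:setting}). It is a separable Banach space, and it contains $\B^{-\al'}$ for $\al'<\al$. For a signed measure $\nu$, put $\|\nu\|_\var=\sup_{|F|\le1}|\nu(F)|$.

\begin{theorem}\label{main}
Let $\la>0$ and $\mu\in\R$ be arbitrary.

\smallskip\noindent$(i)$ Almost surely, for every $T>0$, the solution of \eqref{approx} converges in $\mathcal C([0,T];\cE)$, uniformly for $\phi$ in bounded subsets of $\cE$. The limit $X^\phi$ is a Markov process. For $t>0$, the variable $\sup_{\phi\in\cE}\|X_t^\phi\|_\cE$ has moments of all orders.

\smallskip\noindent$(ii)$ Its semigroup $(\cP_t)$ has exactly one invariant probability measure $\rho$. This measure is reversible, and the whole sequence $(\rho_n)$ converges weakly to $\rho$ on $\cE$.

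\smallskip\noindent$(iii)$ For $t>0$, the operator $\cP_t$ is strong Feller and compact on $L^2(\rho)$, and each measure $\cP_t(\phi,\cdot)$ is equivalent to $\rho$. The spectral gap $\gamma$ of the generator on $L^2(\rho)$ is positive, and for some constant $C$,
\begin{equation}\label{sharp}
e^{-\gamma t}\ \le\ \sup_{\phi\in\cE}\big\|\cP_t(\phi,\cdot)-\rho\big\|_\var\ \le\ Ce^{-\gamma t},\qquad t\ge0 .
\end{equation}

\noindent$(iv)$ There is $\gamma'>0$ such that, for all $p\ge1$ and $t\ge2$,
\[
\E\Big[\sup_{\phi,\phi'\in\cE}\big\|X_t^\phi-X_t^{\phi'}\big\|_{L^\infty(\R^3)}^p\Big]\le C_p\,e^{-\gamma't}.
\]
\end{theorem}

\begin{remark}
The new assertions are $(ii)$--$(iv)$. Item $(i)$ is essentially due to \cite{DFT2}. We prove it again, differently, because we also need it for a second approximation scheme. The convergence in $(i)$ holds with the same proof for the time-dependent counterterm of \cite[Theorem 1.1]{DFT1}. We use no result of \cite{DFT2}. The results we take from \cite{DFT1} are stated in Section~\ref{sec:setting}.
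\end{remark}

\begin{remark}
The constants $\gamma,\gamma',C$ depend on $\la$ and $\mu$, and we do not estimate them. The rate in \eqref{sharp} is optimal, but we do not claim this for $\gamma'$. The complex equation is not covered.
\end{remark}

\subsection{The basis of the proof}

After subtracting two diagrams, the solution satisfies a cubic equation with a singular linear part. We show that the propagator of this linear part behaves like $P_t$ at short times. This is the only step that needs a paracontrolled ansatz. A large solution is then close to a solution of the deterministic cubic heat equation, which loses a fixed fraction of its size in a short time. Iterating gives a bound independent of the initial condition. Such a passage from small-scale estimates to large-field bounds is developed in general form by Chevyrev and Gubinelli \cite{CG}.

For uniqueness, we shift the noise so that two given solutions meet, and apply Girsanov's theorem. Bailleul \cite{Bai} used a coupling by change of measure for the same purpose on closed manifolds. Our shift is different, and is obtained from a local fixed point. Item $(iv)$ then follows from the comparison principle, in the spirit of \cite{BS,GT}.

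\subsection{Main difficulties}

\noindent$(i)$ The shift must belong to $L^2(\R^3)$, whereas the Besov norms at hand only give a decay of about $|x|^{-1/2}$. We gain a further power of $|x|$ by commuting the equation with the coordinates.

\noindent$(ii)$ Equation \eqref{approx} is not reversible. We therefore consider the Langevin equation of $\rho_n$, in which the nonlinearity is also smoothed, as in \cite{AK}. We have to show that its diagrams have the same limit.

\noindent$(iii)$ This second equation has no maximum principle, and our a priori bound for it requires an initial size $o(\eps_n^{-1/2})$. We show that $\rho_n$ satisfies this requirement by using the convexity of the potential at large values of the field.

\subsection{Outline of the paper}

\noindent$\bullet$ Section~\ref{sec:setting} fixes the setting and introduces the two schemes.

\noindent$\bullet$ Sections~\ref{sec:local} and~\ref{sec:global} contain the pathwise analysis and prove item $(i)$.

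\noindent$\bullet$ Sections~\ref{sec:coupling} to~\ref{sec:rate} prove items $(ii)$--$(iv)$.

\noindent$\bullet$ Sections~\ref{sec:diagrams} and~\ref{sec:renorm} prove two facts about the diagrams and the counterterms, which are stated in Section~\ref{sec:setting}.

\section{Setting and technical tools}\label{sec:setting}

Throughout, we fix $0<\ka\le10^{-3}$ with $2\ka<\min(\al-\frac12,\frac23-\al)$, and set $\si=\frac12+2\ka$. Constants may depend on $\la,\mu,\al,\ka$ and on the length of the time interval. They do not depend on $n$. Statement numbers in \cite{DFT1} refer to the version whose Appendix A is on microlocal analysis.

\subsection{Harmonic Besov spaces}

Mehler's formula reads
\[
p_t(x,y)=(2\pi\sinh2t)^{-3/2}\exp\Big(-\frac{|x-y|^2}{4\tanh t}-\frac{\tanh t}4|x+y|^2\Big).
\]
Thus $P_t$ is a positive contraction of $L^\infty$, and for bounded $t$,
\begin{equation}\label{kernel}
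p_t+t^{1/2}\big(|x|p_t+|\nabla_xp_t|\big)+t|\partial_tp_t|\lesssim t^{-3/2}e^{-c|x-y|^2/t}.
\end{equation}
Let $\Pi_j=\chi_j(\sqrt H)$ be the blocks of a dyadic partition of unity. They have finite rank. The space $\B^b$ has norm $\|f\|_b=\sup_j2^{jb}\|\Pi_jf\|_\infty$, where $\|\cdot\|_\infty$ is the norm of $L^\infty(\R^3)$. We write $fg=f\prec g+f\circ g+f\succ g$ for Bony's decomposition, and
\[
\com(f,g,h)=(f\prec g)\circ h-f\,(g\circ h).
\]
We use the following results of \cite{DFT1}. In them, $\eta>0$ is arbitrary.

\smallskip\noindent\textbf{(T1)} (Lemmas A.6, A.8, A.10.) For $b>0$, $\B^b\subset L^\infty\subset\B^0$. For $0<b'<b$ with $b'<1$, the $\mathcal C^{b'}$ norm of $f$ and $\|\langle x\rangle^{b'}f\|_\infty$ are $\lesssim\|f\|_b$.

\smallskip\noindent\textbf{(T2)} (Proposition A.12.) One has $\|f\prec g\|_b\lesssim\|f\|_\infty\|g\|_b$. If $a<0$, then $\|f\prec g\|_{a+b}\lesssim\|f\|_a\|g\|_b$. If $a+b>0$, then $\|f\circ g\|_{a+b}\lesssim\|f\|_a\|g\|_b$. If $b>0$, then $\|fg\|_b\lesssim\|f\|_\infty\|g\|_b+\|f\|_b\|g\|_\infty$.

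\smallskip\noindent\textbf{(T3)} (Lemma A.13.) For $b\ge a$, $\|P_tf\|_b\lesssim t^{-(b-a)/2}\|f\|_a$. For $0\le b-a\le2$, $\|(1-P_t)f\|_a\lesssim t^{(b-a)/2}\|f\|_b$. By interpolation, $\|P_tf\|_\infty\lesssim t^{-a/2}\|f\|_{-a}$ for $a>0$.

\smallskip\noindent\textbf{(T4)} (Proposition A.19.) If $0<a<1$ and $b+c<0<a+b+c$, then $\|\com(f,g,h)\|_{a+b+c}\lesssim\|f\|_{a+\eta}\|g\|_b\|h\|_c$.

\smallskip\noindent\textbf{(T5)} (Lemma A.20.) If $a<1$ and $c\ge a+b$, then
\[
\|P_t(f\prec g)-f\prec P_tg\|_c\lesssim t^{(a+b-c-\eta)/2}\|f\|_a\|g\|_b .
\]

\noindent\textbf{(T6)} (Proposition B.1, in the case we need.) For $0\le b\le1+2\ka$, the Young integral satisfies
\[
\Big\|\int_r^tP_{t-w}(g_w\,dz_w)\Big\|_b\lesssim(t-r)^{1-2\ka-b/2}\,\|g\|_{\mathcal C^{2\ka}([r,t];\B^\ka)}\,\|z-z_r\|_{\mathcal C^{1-\ka}([r,t];\B^{-\ka/2})}.
\]
It agrees with the Lebesgue integral when $z$ is regular.

\begin{lemma}\label{ladder}
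For $b\in\R$ and $i=1,2,3$, one has $\|x_if\|_{b-1}+\|\partial_if\|_{b-1}\lesssim\|f\|_b$.
\end{lemma}

\begin{proof}
Both operators shift the eigenvalues of $H$ by $\pm2$, so they only connect blocks whose indices are at bounded distance. Write $\Pi_jf=P_t(e^{tH}\Pi_jf)$ with $t=4^{-j}$. Smooth compactly supported functions of $2^{-j}\sqrt H$ are bounded on $L^\infty$ uniformly in $j$ \cite[Proposition A.4]{DFT1}. Hence \eqref{kernel} gives $\|x_i\Pi_jf\|_\infty+\|\partial_i\Pi_jf\|_\infty\lesssim2^j\|\Pi_jf\|_\infty$.
\end{proof}

\subsection{The diagrams of the two schemes}

We take the noise to be defined for all real times, with filtration $(\cF_t)$. We call $\delta=0$ the \emph{plain scheme} and $\delta=2\eps_n$ the \emph{smoothed scheme}. Omitting $n$ from the notation, put $If(t)=\int_0^tP_{t-r}f_r\,dr$ and
\begin{gather*}
\Psi=I\xi^{(n)},\qquad c^1=\E[\Psi^2],\qquad Z_2=\Psi^2-c^1,\\
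Y=P_\delta IZ_2,\qquad \Up=P_\delta I(\Psi^3-3c^1\Psi),\qquad c^2=\E[Z_2Y],\\
Z_{13}=\Psi\circ\Up,\qquad Z_{22}=Z_2\circ Y-c^2,\qquad Z_{23}=Z_2\circ\Up-3c^2\Psi .
\end{gather*}
Here $c^1,c^2$ are deterministic functions of $(t,x)$. We say that these diagrams are \emph{launched} at time $0$. Other launch times are obtained by translation. For fixed $n$, all these objects are continuous in time with values in every $\B^b$.

The norm of $f$ in $\mathcal C_T^{-a}\B^b$ is that of its primitive in $\mathcal C^{1-a}([0,T];\B^b)$. We regard $Z=(\Psi,Z_2,\Up,Z_{13},Z_{22},Z_{23})$ as an element of
\begin{multline*}
\mathcal Z_T=\mathcal C_T\B^{-\frac12-\ka}\times\mathcal C_T\B^{-1-\ka}\times\big(\mathcal C_T\B^{\frac12-\ka}\cap\mathcal C_T^{2\ka}\B^\ka\big)\\
\times\big(\mathcal C_T^{-\ka}\B^{-\frac\ka2}\big)^2\times\big(\mathcal C_T^{-\frac14-\ka}\B^{-\frac14-2\ka}+\mathcal C_T\B^{-\frac12-\ka}\big).
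\end{multline*}

\begin{proposition}[{\cite[Propositions 3.1, 5.1, 6.1, 7.1, 8.1, 9.1, 10.1]{DFT1}}]\label{plain}
For every $T>0$ and every small $\ka>0$, the plain diagrams $Z^{(n)}$ converge almost surely in $\mathcal Z_T$, and $\sup_n\|Z^{(n)}\|_{\mathcal Z_T}$ has moments of all orders. The moments of $\|\Psi^{(n)}\|_{\mathcal C([r,r+1];\B^{-1/2-\ka})}$ are bounded uniformly in $n$ and $r\ge0$.
\end{proposition}

Since $\Psi^{(n)}=P_{\eps_{n+1}}\Psi^{(n+1)}$, it follows that for all $\eta>0$ and $p\ge1$,
\begin{equation}\label{psisup}
\sup_{r\ge0}\E\Big[\sup_{r\le t\le r+1}\|\Psi_t^{(n)}\|_\infty^p\Big]\lesssim\eps_n^{-p(\frac14+\eta)}.
\end{equation}
The next two statements are proved in Sections~\ref{sec:diagrams} and~\ref{sec:renorm}.

\begin{proposition}\label{smoothed}
The smoothed diagrams converge almost surely in $\mathcal Z_T$, to the same limit as the plain ones.
\end{proposition}

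\begin{lemma}\label{masses}
In both schemes, $\|\fc_\delta^{(n)}\|_\infty\lesssim\eps_n^{-1/2}$. For every $T>1$, the functions
\[
m_t^{(n)}=\fc_\delta^{(n)}-3\la c^1_t+9\la^2c^2_t
\]
converge in $\mathcal C([1,T];\B^1)$, and the limit is the same for both schemes.
\end{lemma}

\section{Reformulation of the problem and local wellposedness}\label{sec:local}

\subsection{Reformulation}

Consider the equation
\begin{equation}\label{general}
(\partial_t+H)X=P_\delta\big(-\la X^3+(3\la c^1-9\la^2c^2+m+\mu)X\big)+\xi^{(n)}
\end{equation}
from an initial time $s$. We launch the diagrams at time $s-1$ or earlier, and take $m=m^{(n)}$. The coefficient of $X$ is then $\fc_\delta^{(n)}+\mu$, so that $X$ does not depend on the launch time. The plain scheme gives \eqref{approx}. (The equation of \cite{DFT1} corresponds to a launch at time $s$ and $m=0$.) Solutions are understood in the mild sense, with $(t-s)^{\al/2}\|X_t\|_\infty$ locally bounded. They are unique by Gronwall's lemma, since $\frac{3\al}2<1$.

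We call $(\delta,Z,m)$ the \emph{data}. They are \emph{regular} if they come from a finite $n$. They have \emph{size at most $K$} if $1+\|Z\|_{\mathcal Z}+\sup_t\|m_t\|_1\le K$. Convergence of data includes $\delta\to0$.

Put $u=X-\Psi+\la\Up$. Expanding the cube, and applying Bony's decomposition to $\Psi\Up$ and $\Psi\Up^2$, we obtain
\begin{equation}\label{ueq}
(\partial_t+H)u=P_\delta\big(\cA\,(u-\la\Up)-9\la^2c^2\Psi+N(u)\big),
\end{equation}
where
\begin{align*}
\cA&=-3\la Z_2-9\la^2c^2+6\la^2Z_{13},\qquad N(u)=q_0+q_1u+q_2u^2-\la u^3,\\
q_2&=3\la^2\Up-3\la\Psi,\qquad q_1=m+\mu-3\la^3\Up^2+6\la^2(\Psi\prec\Up+\Psi\succ\Up),\\
q_0&=(m+\mu)(\Psi-\la\Up)+\la^4\Up^3\\
&\qquad-3\la^3\big(\Psi\prec\Up^2+\Psi\succ\Up^2+\Psi\circ(\Up\circ\Up)+2\,\com(\Up,\Up,\Psi)\big).
\end{align*}
By (T2) and (T4), $\|q_i\|_{-1/2-\ka}\lesssim K^3$, and the $q_i$ depend continuously on the data.

For regular data, let $S_{t,s}$ be the propagator of $(\partial_t+H)f=P_\delta(\cA f)$. Let $\Theta_{t,s}$ be the solution of \eqref{ueq} without the term $N$, started from $0$ at time $s$. Then \eqref{ueq} is equivalent to
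\begin{equation}\label{mild}
u_t=S_{t,s}u_s+\Theta_{t,s}+\cN(u)_t,\qquad \cN(u)_t:=\int_s^tS_{t,r}P_\delta N_r(u_r)\,dr .
\end{equation}

\subsection{Local estimates}

Put $|v|_0=\|v\|_\infty$ and $|v|_a=\|v\|_{-a}$ for $a>0$, and let
\[
\|v\|_{[t]}=\|v\|_\infty+t^{\si/2}\|v\|_\si .
\]
By (T2) and (T3), $\|vv'\|_{[t]}\lesssim\|v\|_{[t]}\|v'\|_{[t]}$ and $\|P_tv\|_{[t]}\lesssim t^{-a/2}|v|_a$. We set $T_K=c_*K^{-40}$, where $c_*>0$ is a small constant.

\begin{proposition}\label{linear}
Let $a\in\{0,1-\si,\si,\al\}$. For regular data of size at most $K$ and $0<t-s\le T_K$,
\begin{equation}\label{lin}
\|(S_{t,s}-P_{t-s})v\|_{[t-s]}\le(t-s)^{\frac25-\frac a2}|v|_a,\qquad\|\Theta_{t,s}\|_{[t-s]}\le(t-s)^{\frac25}.
\end{equation}
When such data converge, $S-P$ and $\Theta$ converge in the norms defined by these inequalities, uniformly in $(s,t)$. Their limits depend only on the limiting data.
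\end{proposition}

This defines $S$ and $\Theta$ for the limiting data. They are continuous in $(s,t)$ off the diagonal, as they are for regular data. For $a\in\{0,\al\}$ and continuous $u:(s,s+T]\to\B^\si$, set
\[
\tn u\tn=\sup_{s<t\le s+T}(t-s)^{a/2}\|u_t\|_{[t-s]} .
\]
By \eqref{lin}, there is $C_0\ge1$ such that $\tn S_{\cdot,s}u_s+\Theta_{\cdot,s}\tn\le C_0M$ whenever $M\ge1$, $|u_s|_a\le M$ and $T\le T_K$.

\begin{proposition}\label{nonlinear}
There is $c_0>0$ with the following property. If $M\ge1$, $T\le T_K$, $T^{1-a}M^2\le c_0$ and $\tn\zeta\tn\le M$, then $u=\zeta+\cN(u)$ has a unique solution with $\tn u\tn\le2M$. It is Lipschitz in $\zeta$. It converges when the data converge, uniformly in $\zeta$. The terms $q_0,q_1,q_2$ contribute $O(K^3T^{\frac14-\ka}M)$ to $\tn\cN(u)\tn$.
\end{proposition}

\subsubsection{Proof of Proposition \ref{linear}}

Translate time so that $s=0$, and let $T\le T_K$. For $\iota\in\{0,1\}$ we solve
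\[
(\partial_t+H)f=P_\delta(\cA g-9\iota\la^2c^2\Psi),\qquad g:=f-\iota\la\Up,\qquad f_0=v .
\]
The case $\iota=0$ gives $Sv$. The case $\iota=1$, $v=0$, $a=0$ gives $\Theta$. With $f^\sharp=f+3\la g\prec Y$, the definitions of the diagrams give
\begin{equation}\label{algebra}
\cA g-9\iota\la^2c^2\Psi=-3\la g\prec Z_2+\mathcal R+gQ+3\iota\la^2Z_{23},
\end{equation}
where
\[
\mathcal R=-3\la Z_2\prec g-3\la f^\sharp\circ Z_2+9\la^2\com(g,Y,Z_2),\qquad Q=9\la^2Z_{22}+6\la^2Z_{13}.
\]
The right-hand side of \eqref{algebra} makes sense for any $Z\in\mathcal Z$, with $Y=P_\delta IZ_2$. Note that $\|Y\|_{1-3\ka/2}\lesssim K$.

We now treat $f$ and $f^\sharp$ as independent unknowns. Put $\theta=(a+5\ka)/2$, and use the norm
\[
\|(f,f^\sharp)\|=\sup_{0<t\le T}t^\theta\Big(\|f_t\|_{5\ka}+\sup_{t/2\le r<t}\frac{\|f_t-f_r\|_\ka}{(t-r)^{2\ka}}+t^{\frac12}\|f_t^\sharp\|_{1+\frac{3\ka}2}\Big).
\]
Define
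\[
A_{r,t}=\int_r^tP_{t-w+\delta}(g\prec Z_2)_w\,dw,\qquad J_{r,t}=\int_r^tP_{t-w+\delta}(\mathcal R+gQ+3\iota\la^2Z_{23})_w\,dw,
\]
and $D_t=J_{0,t}-3\la A_{0,t}$. We look for a fixed point of the affine map
\[
\Gamma(f,f^\sharp)_t=\big(P_tv+D_t,\ P_tv+D_t+3\la g_t\prec Y_t\big).
\]
In Steps 1--3, all bounds carry the implicit factor $K^2\|(f,f^\sharp)\|+\iota K^3$.

\smallskip\noindent\emph{Step 1: the integrals.} Let $t/2\le r<t$. For $w\in[r,t]$, (T2) and (T4) give
\[
\|g\prec Z_2\|_{-1-\ka}+\|Z_2\prec g\|_{-1+4\ka}+\|\com(g,Y,Z_2)\|_\ka\lesssim t^{-\theta},\qquad\|f^\sharp\circ Z_2\|_{\ka/2}\lesssim t^{-\theta-\frac12}.
\]
The term $gQ$ is controlled by (T6). If $z$ is a primitive of the first summand of $Z_{23}$, then
\[
\int_r^tP_{t-w}\,dz_w=P_{t-r}(z_t-z_r)+\int_r^tHP_{t-w}(z_t-z_w)\,dw .
\]
This is $O((t-r)^{5/8-2\ka-b/2})$ in $\B^b$ for $0\le b\le1+2\ka$. The second summand of $Z_{23}$ contributes $O((t-r)^{3/4-\ka/2-b/2})$. Altogether, by (T3),
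\begin{equation}\label{pieces}
\begin{aligned}
\|J_{r,t}\|_b&\lesssim t^{-\theta}(t-r)^{(1-b)/2}&&(0\le b\le1+2\ka),\\
\|A_{r,t}\|_b&\lesssim t^{-\theta}(t-r)^{(1-\ka-b)/2}&&(0\le b\le\tfrac45).
\end{aligned}
\end{equation}
With $t_j=2^{-j}t$, we have $J_{0,t}=\sum_{j\ge0}P_{t-t_j}J_{t_{j+1},t_j}$, and likewise for $A$. For $j\ge1$ we use \eqref{pieces} with $b=0$, followed by (T3). The series converge because $\theta<(1-\ka)/2$. So \eqref{pieces} also holds for $r=0$, and
\begin{equation}\label{D1}
\|D_t\|_b\lesssim t^{(1-\ka-b)/2-\theta}\qquad(0\le b\le\tfrac45).
\end{equation}

\noindent\emph{Step 2: time increments.} Write $D_t-D_r=(P_{t-r}-1)D_r+J_{r,t}-3\la A_{r,t}$. By \eqref{D1} with $b=6\ka$ and \eqref{pieces} with $b=2\ka$,
\begin{equation}\label{D2}
\|D_t-D_r\|_{2\ka}\lesssim t^{\frac12-4\ka-\theta}(t-r)^{2\ka}\qquad(t/2\le r<t).
\end{equation}

\noindent\emph{Step 3: the remainder.} Since $Y_t=P_{t/2}Y_{t/2}+\int_{t/2}^tP_{t-w+\delta}Z_{2,w}\,dw$, we have
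\begin{align*}
A_{0,t}-g_t\prec Y_t={}&P_{t/2}A_{0,t/2}-g_t\prec P_{t/2}Y_{t/2}+\int_{t/2}^t(g_w-g_t)\prec P_{t-w+\delta}Z_{2,w}\,dw\\
&+\int_{t/2}^t\big[P_{t-w+\delta}(g_w\prec Z_{2,w})-g_w\prec P_{t-w+\delta}Z_{2,w}\big]dw .
\end{align*}
In $\B^{1+2\ka}$, the first two terms are $O(t^{-\theta-2\ka})$. Both integrands are $O(t^{-\theta}(t-w)^{-1+\ka/2})$: the first by (T2) and (T3), the second by (T5) with $\eta=\ka$. Together with the bound on $J_{0,t}$, this gives
\begin{equation}\label{D3}
\|D_t+3\la g_t\prec Y_t\|_{1+2\ka}\lesssim t^{-\theta-2\ka}.
\end{equation}

\noindent\emph{Step 4: the fixed point.} By \eqref{D1}--\eqref{D3}, the linear part of $\Gamma$ has norm $O(K^2T^{1/2-4\ka})$, which is at most $\frac12$ if $c_*$ is small. Also $\|(P_\cdot v,P_\cdot v)\|\lesssim|v|_a$. So $\Gamma$ has a unique fixed point, of norm $O(|v|_a+\iota)$. It satisfies $f^\sharp=f+3\la g\prec Y$. For regular data, \eqref{algebra} therefore shows that $f$ is the required solution. Now \eqref{D1} gives
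\[
\|f_t-P_tv\|_b\lesssim K^3t^{\frac12-3\ka-\frac{a+b}2}(|v|_a+\iota).
\]
We take $b=5\ka$ and $b=\si$. Since $K^3T_K^{1/10-6\ka}$ is small with $c_*$, we obtain \eqref{lin}.

\smallskip\noindent\emph{Step 5: continuity.} For fixed $\delta$, the maps $D$ and $\Gamma$ are polynomial in $Z$, and the same estimates show that they are locally Lipschitz in $Z$. Now fix $Z$, and replace $\delta$ by $0$. This changes $Y$ by $O(\delta^{\ka/4})$ in $\B^{1-2\ka}$, and removes a factor $P_\delta$ from $D$. By (T3), $D$ changes by $O(\delta^{\ka/4})$ in \eqref{D1} for $b\le\si$, and in \eqref{D2} with the norm of $\B^\ka$. The second component of $\Gamma$ then changes by $O(\delta^{\ka/4}t^{-\theta})$ in $\B^0$, and by $O(t^{-\theta-2\ka})$ in $\B^{1+2\ka}$. By interpolation, the change in $\B^{1+3\ka/2}$ is $O(\delta^ct^{-\theta-2\ka})$ for some $c>0$. Hence $\Gamma$, its fixed point and $D$ converge with the data, uniformly in the initial time.\qed

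\subsubsection{Proof of Proposition \ref{nonlinear}}

Take $s=0$. For $r<t$, \eqref{lin} gives
\[
\|S_{t,r}P_\delta v\|_{[t]}\lesssim\Big(\frac t{t-r}\Big)^{\si/2}(t-r)^{-a'/2}|v|_{a'},\qquad a'\in\{0,\si\}.
\]
If $q\in\B^{-1/2-\ka}$ and $v\in\B^\si$, then (T2) gives
\[
\|v\prec q\|_{-\frac12-\ka}\lesssim\|v\|_\infty\|q\|_{-\frac12-\ka},\qquad\|qv-v\prec q\|_\ka\lesssim\|v\|_\si\|q\|_{-\frac12-\ka}.
\]
Consequently,
\begin{equation}\label{prod}
\|S_{t,r}P_\delta(q_iv)\|_{[t]}\lesssim K^3\Big(\frac t{t-r}\Big)^{\si/2}\big((t-r)^{-\si/2}+r^{-\si/2}\big)\|v\|_{[r]} .
\end{equation}
For $\tn u\tn\le2M$, apply this with $v=u_r$ and $v=u_r^2$. Use $a'=\si$ for $q_0$ and $a'=0$ for $u^3$. All the integrals converge, since $a+\frac\si2<1$ and $\frac{3a}2<1$. We get
\[
\tn\cN(u)\tn\lesssim K^3T^{1-\frac\si2}\big(1+M+T^{-\frac a2}M^2\big)+T^{1-a}M^3\lesssim M\big(K^3T^{\frac14-\ka}+T^{1-a}M^2\big).
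\]
In the same way, the Lipschitz constant of $\cN$ on this ball is $O(K^3T^{1/4-\ka}+T^{1-a}M^2)$. It is at most $\frac12$ when $c_*$ and $c_0$ are small, and the contraction principle applies.

For the convergence, only the factor $P_\delta$ needs comment. The operator $P_\delta-1$ tends to $0$ in norm from $\B^{-1/2-\ka}$ to $\B^{-\si}$, and from $\B^\ka$ to $L^\infty$. Moreover $\|u_r^3\|_\ka\lesssim M^3r^{-(3a+\ka)/2}$, which is integrable.\qed

\section{A priori bound and global solutions}\label{sec:global}

\subsection{The a priori bound}

\begin{lemma}\label{damping}
There are $c_1\in(0,c_0/C_0^2]$ and $\eta_0\in(0,\frac12)$ with the following property. Let $M\ge1$, $\delta M^2\le\eta_0^2$ and $T\le c_1M^{-2}$. Suppose that $\|u_0\|_\infty\le M$ and that, for $t\le T$,
\[
\|u_t\|_\infty\le2C_0M,\qquad\Big\|u_t-P_tu_0+\la\int_0^tP_{t-r+\delta}(u_r^3)\,dr\Big\|_\infty\le\eta_0M .
\]
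Then $\|u_t\|_\infty\le\frac32M$ on $[0,T]$. If $T=c_1M^{-2}$, then $\|u_T\|_\infty\le(1-\eta_0)M$.
\end{lemma}

\begin{proof}
Let $\bar u$ solve $(\partial_t+H)\bar u=-\la\bar u^3$ with $\bar u_0=u_0$. By the maximum principle, $\|\bar u_t\|_\infty\le M(1+2\la M^2t)^{-1/2}$. By \eqref{kernel}, the norm of $P_r(1-P_\delta)$ on $L^\infty$ is $O((\delta/r)^{1/2})$. Hence $d=\sup_{t\le T}\|u_t-\bar u_t\|_\infty$ satisfies
\[
d\le\eta_0M+CM^3(\delta T)^{1/2}+12\la C_0^2M^2T\,d .
\]
Choose $c_1$ such that $12\la C_0^2c_1\le\frac12$. Then $d\le C'\eta_0M$, with $C'$ independent of $\eta_0$. It remains to take $\eta_0$ small.
\end{proof}

\begin{proposition}\label{apriori}
Let $M_K=C_1K^{20}$, where $C_1$ is a large constant. Let $u$ solve \eqref{ueq} for regular data of size at most $K$. Suppose that $\|u_s\|_\infty\le M$, with $M\ge M_K$ and $\delta M^2\le\eta_0^2$. Then, for $t>s$,
\[
\|u_t\|_\infty\lesssim\min\big(M,\ M_K+(t-s)^{-\frac12}\big),\qquad\|u_t\|_\si\lesssim\big(M_K+(t-s)^{-\frac12}\big)^2 .
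\]
\end{proposition}

\begin{proof}
Let $T=c_1M^{-2}$, so that $T\le T_K$. Proposition~\ref{nonlinear} with $a=0$ gives $\tn u\tn\le2C_0M$ on $[s,s+T]$. By \eqref{mild}, the error term in Lemma~\ref{damping} consists of $(S-P)u_s$, $\Theta$, the terms in $q_i$, and $-\la\int(S-P)P_\delta u^3$. Its norm is therefore
\[
O\big(MT^{2/5}+K^3T^{1/4-\ka}M+M^3T^{7/5}\big).
\]
This is at most $\eta_0M$ if $C_1$ is large, so the lemma applies.

Now put $M_j=\max((1-\eta_0)^jM,M_K)$, $s_0=s$ and $s_{j+1}=s_j+c_1M_j^{-2}$. By induction, $\|u_{s_j}\|_\infty\le M_j$ and $\|u_t\|_\infty\le\frac32M_j$ on $[s_j,s_{j+1}]$. While $M_j>M_K$, summing a geometric series gives $s_{j+1}-s\lesssim M_j^{-2}$. In that case $M_j\lesssim(t-s)^{-1/2}$ on $(s_j,s_{j+1}]$, which proves the first bound.

For the second, put $M'=M_K+(t-s)^{-1/2}$ and apply Proposition~\ref{nonlinear} from the time $t-cM'^{-2}$, with $c$ small. This gives $\|u_t\|_\si\lesssim M'^{1+\si}$.
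\end{proof}

\subsection{Proof of Theorem \ref{main} $(i)$}

For each integer $k$ we launch diagrams at time $k-1$, and use them for initial times $s\in[k,k+1)$. Outside a single null set, the data converge on all bounded intervals. Let $K$ be the supremum over $n$ of their sizes on the interval considered.

Let $\|\phi\|_{-\al}\le R$. The initial values $u_s=\phi-\Psi_s+\la\Up_s$ converge in $\cE$. Proposition~\ref{nonlinear} with $a=\al$ gives convergence of $u^{(n)}$ in $\tn\cdot\tn$ on an interval $[s,s+T_0]$, where $T_0=T_0(K,R)$. This convergence also holds in $\mathcal C([s,s+T_0];\cE)$. Indeed, in \eqref{mild}, the terms $(S-P)u_s$ and $\Theta$ are $O((t-s)^{2/5-\al/2})$ in $L^\infty$, and $S_{t,r}$ is bounded from $\B^{-\si}$ to $\cE$. Moreover,
\[
\|N_r(u_r)\|_{-\frac12-\ka}\lesssim(r-s)^{-\frac{3\al}2}+(r-s)^{-\al-\frac\si2}
\]
is integrable. The same bounds apply to differences.

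After time $s+T_0$, Proposition~\ref{apriori} bounds $\|u^{(n)}\|_\infty$ uniformly in $n$. So Proposition~\ref{nonlinear} with $a=0$ can be iterated with a fixed time step. This proves global existence and convergence, uniformly for $\|\phi\|_{-\al}\le R$.

Write $\Phi_{s,t}\phi$ for the limit, so that $X_t^\phi=\Phi_{0,t}\phi$. The map $\Phi_{s,t}$ is continuous on $\cE$ and depends only on the noise in $[s,t]$. The flow property and the invariance in law under time translations pass to the limit from \eqref{approx}. Hence $X^\phi$ is a time-homogeneous Markov process, and $\cP_t$ preserves bounded continuous functions.

In the plain scheme there is no restriction on $M$ in Proposition~\ref{apriori}, and solutions are bounded immediately after time $s$. Therefore, for $0<t-s\le1$,
\begin{equation}\label{down}
\sup_{\phi\in\cE}\|\Phi_{s,t}\phi-\Psi_t+\la\Up_t\|_\si\lesssim\big(K^{20}+(t-s)^{-\frac12}\big)^2 .
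\end{equation}
Since $K$ has moments of all orders, this completes the proof.\qed

\begin{corollary}\label{flow}
$(a)$ Almost surely, the solutions of the smoothed scheme converge to $\Phi_{0,t}\phi$ in $\cE$, uniformly for $\phi$ in bounded sets.

\noindent$(b)$ If $\phi\le\phi'$ as distributions, then $\Phi_{s,t}\phi\le\Phi_{s,t}\phi'$.
\end{corollary}

\begin{proof}
For $(a)$, the limiting data are the same, by Proposition~\ref{smoothed} and Lemma~\ref{masses}. The proof above applies, because the condition $\delta M^2\le\eta_0^2$ holds at time $T_0$ for large $n$.

For $(b)$, the difference of two solutions of \eqref{approx} solves $(\partial_t+H)f=qf$, where $\|q_t\|_\infty\le\omega(t):=C(1+(t-s)^{-\al})$. The function $e^{\int_s^t\omega}f_t$ solves the same equation with the nonnegative potential $q+\omega$. Its Picard series converges and has nonnegative terms. Now let $n\to\infty$.
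\end{proof}

\section{Coupling and uniqueness of the invariant measure}\label{sec:coupling}

In this section $\delta=0$, and $B_R$ is the closed ball of radius $R$ in $\cE$.

\begin{proposition}\label{coupling}
Let $R\ge1$, $p<1$ and $t_0>0$. There are $T\in(0,t_0]$, $L<\infty$ and an event $\Omega_0$ with $\Pb(\Omega_0)\ge p$, such that the following holds. For all $\phi,\phi'\in B_R$ there is a random variable $\Xi>0$ with
\[
\E\,\Xi=1,\qquad\E\,\Xi^{-1}\le e^{L\|\phi-\phi'\|^2_{-\al}},
\]
and, for every bounded Borel function $F\ge0$,
\begin{equation}\label{domin}
\cP_TF(\phi')\ge\E\big[\Xi\,\1_{\Omega_0}F(X_T^\phi)\big].
\end{equation}
\end{proposition}

\begin{proof}
Launch the diagrams at time $-1$. For $t\ge0$, let $K(t)$ be the supremum over $n$ of the sizes of the data up to time $t$. It is nondecreasing and $\cF_t$-measurable. Choose $K_0$ such that $\Omega_0=\{K(1)\le K_0\}$ has probability at least $p$. We will take $T\le\min(1,t_0)$ small, depending on $R$ and $K_0$. Steps 1 and 2 take place on any interval $[0,t]\subset[0,T]$ with $K(t)\le K_0$, and their constants are deterministic. We use $\tn\cdot\tn$ with $a=\al$.

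\smallskip\noindent\emph{Step 1: the shift.} Let $u$ be the solution of \eqref{mild} associated with $\phi$. Let $\vartheta(t)=\min(1,2-2t/T)$, and consider the equation
\begin{equation}\label{weq}
\begin{gathered}
w_t=S_{t,0}(\phi'-\phi)+\int_0^tS_{t,r}(\tilde q_rw_r)\,dr,\\
\tilde q=q_1+q_2(2u+\vartheta w)-\la(3u^2+3\vartheta uw+\vartheta^2w^2).
\end{gathered}
\end{equation}
Since $0\le\vartheta\le1$, the estimates in the proof of Proposition~\ref{nonlinear} apply to \eqref{weq}. For small $T$ they give a solution with $\tn w\tn\lesssim\|\phi-\phi'\|_{-\al}$. It is the limit of the solutions $w^{(n)}$ for regular data.

We have $\vartheta\tilde qw=N(u+\vartheta w)-N(u)$. Hence $\tilde u=u+\vartheta w$ satisfies
\begin{equation}\label{shifted}
\tilde u_t=S_{t,0}(\phi'-\Psi_0+\la\Up_0)+\Theta_{t,0}+\int_0^tS_{t,r}h_r\,dr+\cN(\tilde u)_t,\qquad h:=\vartheta'w .
\end{equation}
For regular data this is the product rule, and it passes to the limit. Note that $\tilde u_T=u_T$.

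The function $h$ is supported in $[T/2,T]$, and $|\vartheta'|\le2/T$. So the integral of $h$ in \eqref{shifted} has norm $O(\tn w\tn)$, uniformly in $T$. We may therefore choose first $M=M(R,K_0)$ and then $T$, so that $\tilde u$ is the solution of \eqref{shifted} given by Proposition~\ref{nonlinear}. From now on $T$ is fixed, and constants depend on $R,K_0,T$.

\smallskip\noindent\emph{Step 2: square integrability.} Take regular data, and put $t_1=T/4$. For $r\ge T/8$ we have $\|\tilde q_r\|_{-1/2-\ka}\lesssim1$ and $\|w_r\|_\si\lesssim\|\phi-\phi'\|_{-\al}$. The function $w$ solves $(\partial_t+H)w=(\cA+\tilde q)w$, with a potential that is bounded for fixed $n$. By \eqref{kernel}, $x_iw$ and $\partial_iw$ are then bounded for $t\ge t_1$. The function $f=x_iw$ solves
\[
(\partial_t+H)f=(\cA+\tilde q)f-2\partial_iw,
\]
so that
\[
f_t=S_{t,t_1}f_{t_1}+\int_{t_1}^tS_{t,r}(\tilde q_rf_r-2\partial_iw_r)\,dr .
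\]
By Lemma~\ref{ladder}, $f_{t_1}$ and $\partial_iw_r$ are $O(\|\phi-\phi'\|_{-\al})$ in $\B^{\si-1}$. Using \eqref{lin} with $a=1-\si$ and with $a=\si$, we get
\[
\|f_t\|_\si\lesssim(t-t_1)^{-\frac12}\|\phi-\phi'\|_{-\al}+\int_{t_1}^t(t-r)^{-\si}\|f_r\|_\si\,dr .
\]
For fixed $n$, the function $(t-t_1)^{1/2}\|f_t\|_\si$ is bounded, by (T3). The singular Gronwall lemma \cite[Lemma 7.1.1]{Hen} thus gives $\|x_iw_t\|_\si\lesssim\|\phi-\phi'\|_{-\al}$ for $t\ge T/2$, uniformly in $n$. By (T1),
\begin{equation}\label{decay}
|w_t(x)|\lesssim\langle x\rangle^{-\frac32-\ka}\|\phi-\phi'\|_{-\al}\qquad(t\ge T/2).
\end{equation}
This bound passes to the limit, and its right-hand side is in $L^2(\R^3)$.

\smallskip\noindent\emph{Step 3: change of measure.} Define $h$ on the whole probability space by $h_t=\vartheta'(t)\,w_t\,\1_{\{K(t)\le K_0\}}$. It is jointly measurable, and it is adapted because $w_t$ is obtained by iteration from the data up to time $t$. By \eqref{decay}, $\int_0^T\|h_t\|^2_{L^2}\,dt\le L\|\phi-\phi'\|_{-\al}^2$ for a deterministic $L$. Put
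\[
\Xi=\exp\Big(-\int_0^T\langle h_t,dW_t\rangle-\frac12\int_0^T\|h_t\|_{L^2}^2dt\Big).
\]
Then $\Xi$ has the stated moments. By Girsanov's theorem, $\widetilde W_t=W_t+\int_0^th_r\,dr$ is a cylindrical Wiener process on $[0,T]$ under the equivalent measure $\Xi\,d\Pb$.

Let $\widetilde X^{(n)}$ solve \eqref{approx} with noise $\widetilde W$ and initial value $\phi'$. By Theorem~\ref{main} $(i)$, $\widetilde X_T^{(n)}$ converges almost surely, and the law of its limit under $\Xi\,d\Pb$ is $\cP_T(\phi',\cdot)$.

On the other hand, $\widetilde X^{(n)}$ solves \eqref{approx} with noise $W$ and the additional forcing $P_{\eps_n}h$. On $\Omega_0$, $h$ is bounded in $\B^\si$, so $P_{\eps_n}h\to h$ uniformly. By Proposition~\ref{nonlinear}, $\widetilde X^{(n)}-\Psi^{(n)}+\la\Up^{(n)}$ converges on $\Omega_0$ to the solution $\tilde u$ of \eqref{shifted}. Here the diagrams are still those of $W$. Since $\tilde u_T=u_T$, we conclude that $\lim\widetilde X_T^{(n)}=X_T^\phi$ on $\Omega_0$. This gives \eqref{domin}.
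\end{proof}

\begin{corollary}\label{mixing}
$(a)$ For $t>0$, the map $\phi\mapsto\cP_t(\phi,\cdot)$ is uniformly continuous in total variation on bounded sets.

\noindent$(b)$ There is a unique invariant probability measure $\rho$, and for some $\gamma_0>0$,
\begin{equation}\label{doeblin}
\sup_{\phi\in\cE}\|\cP_t(\phi,\cdot)-\rho\|_\var\lesssim e^{-\gamma_0t}.
\end{equation}

\noindent$(c)$ For $t>0$ and $\phi\in\cE$, the measures $\cP_t(\phi,\cdot)$ and $\rho$ are equivalent.
\end{corollary}

\begin{proof}
By Cauchy--Schwarz, $(\E|1-\Xi|)^2\le\E[(1-\Xi)^2/\Xi]=\E\,\Xi^{-1}-1$. Apply \eqref{domin} with $t_0=t$ and $F=\cP_{t-T}\1_A$. This gives
\[
\cP_t(\phi,A)-\cP_t(\phi',A)\le1-p+\big(e^{L\|\phi-\phi'\|_{-\al}^2}-1\big)^{1/2}.
\]
Since $p<1$ is arbitrary, $(a)$ follows. Likewise, if $\cP_t(\phi',A)=0$, then \eqref{domin} gives $\cP_t(\phi,A)\le1-p$ for every $p<1$. So the measures $\cP_t(\phi,\cdot)$ are mutually equivalent, and $(c)$ will follow from $(b)$.

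By \eqref{down}, we can choose $R$ such that $\cP_1(\phi,B_R)\ge\frac12$ for all $\phi\in\cE$. Apply Proposition~\ref{coupling} with $p=\frac12$, and put $\Lambda=4LR^2$. For $\phi,\phi'\in B_R$, both $\cP_T(\phi,\cdot)$ and $\cP_T(\phi',\cdot)$ dominate the measure
\[
A\mapsto\E\big[\min(1,\Xi)\,\1_{\Omega_0}\1_A(X_T^\phi)\big].
\]
Since $\Pb(\Xi<e^{-\Lambda}/4)\le\frac14$, its mass is at least $e^{-\Lambda}/16$. Hence, for all $\phi,\phi'\in\cE$,
\[
\|\cP_{1+T}(\phi,\cdot)-\cP_{1+T}(\phi',\cdot)\|_\var\le2\big(1-e^{-\Lambda}/64\big).
\]
Thus $\cP_{1+T}$ is a strict contraction on probability measures for the total variation distance. Its unique fixed point is invariant under every $\cP_t$, by commutation, and \eqref{doeblin} follows.
\end{proof}

\section{Convergence of the Gibbs measures}\label{sec:gibbs}

In this section $\eps=\eps_n$, $\delta=2\eps$ and $c=\fc^{(n)}_{2\eps}+\mu$, so that $\|c\|_\infty\lesssim\eps^{-1/2}$.

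\subsection{The Langevin equation at fixed cutoff}

The smoothed scheme is solved by $X=P_\eps\varphi$, where
\begin{equation}\label{langevin}
d\varphi=-H\varphi\,dt-\tfrac12\nabla U(\varphi)\,dt+dW,\qquad U(\varphi)=\int\Big[\frac\la2(P_\eps\varphi)^4-c\,(P_\eps\varphi)^2\Big]dx .
\end{equation}
The measure $\rho_n$ is the image under $P_\eps$ of the normalisation of $e^{-U}d\nu$, where $\nu$ is the centred Gaussian measure with covariance $(2H)^{-1}$.

It is classical that this measure is reversible for \eqref{langevin}, and we recall why. The measure $\nu$ lives on the Hilbert space $H^{3/2}L^2$, which $P_\eps$ maps into the Schwartz space. So $U$ is a continuous polynomial on it, and its Hessian is bounded below on $L^2$. The energy estimate then gives global solutions. Treating $|x|\le R$ and $|x|>R$ separately, we find
\[
-U(\varphi)\le C_{R,n}+\|c\|_\infty R^{-2}\langle\varphi,HP_{2\eps}\varphi\rangle .
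\]
For large $R$, the exponential of the right-hand side is $\nu$-integrable. Now compose $U$ with the projection onto the first $N$ eigenfunctions of $H$. The equation becomes the product of a finite-dimensional gradient diffusion and an Ornstein--Uhlenbeck process, which is reversible. As $N\to\infty$, the solutions converge by the energy estimate, and the densities converge by the domination above.

Hence $\rho_n$ is reversible for the semigroup $\cP_t^{(n)}$ of the smoothed scheme.

\subsection{Exclusion of very large fields}

\begin{proposition}\label{large}
One has $\rho_n\big(\|X\|_\infty>\eps_n^{-1/3}\big)\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Let $X$ be the stationary solution on $[0,\infty)$, and launch $\Psi$ at time $0$. Put $\Lambda=(\|c\|_\infty/\la)^{1/2}$, let $\chi(y)=\max(-\Lambda,\min(y,\Lambda))$, and define
\[
g(x,y)=\la y^3-c(x)\,(y-\chi(y)),\qquad f_t=c\,\chi(X_t).
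\]
Then $g$ is nondecreasing in $y$, $\|f_t\|_\infty\lesssim\eps^{-3/4}$, and $-\la X^3+cX=f-g(X)$. Thus $X=\Psi+P_\eps V$, where $V_t\in L^2$ for $t>0$ and
\begin{equation}\label{Veq}
(\partial_t+H)V=P_\eps\big(f-g(\Psi+P_\eps V)\big).
\end{equation}
We regard $f$ as a given forcing. Since $g$ is monotone and $H\ge3$, any two solutions $V,V'$ of \eqref{Veq} satisfy
\begin{equation}\label{mono}
\begin{gathered}
\frac d{dt}\|V\|_{L^2}\le-3\|V\|_{L^2}+\|P_\eps(f-g(\Psi))\|_{L^2},\\
\frac d{dt}\|V-V'\|_{L^2}\le-3\|V-V'\|_{L^2}.
\end{gathered}
\end{equation}
In particular, solutions of \eqref{Veq} are global.

By Mehler's formula, $P_\eps$ has norm $O(\eps^{-3/4})$ from $L^\infty$ to $L^2$ and from $L^2$ to $L^\infty$. By \eqref{psisup}, the last term of the first inequality in \eqref{mono} has expectation $O(\eps^{-2})$, uniformly in time. Since $\|V_1\|_{L^2}$ is almost surely finite, there is a deterministic time $t_0=t_0(n)$ such that $\Pb(\|V_{t_0}\|_{L^2}>\eps^{-3})\lesssim\eps$.

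Let $t_1=t_0+\eps^{-1}$, and let $V'$ solve \eqref{Veq} with $V'_{t_0}=0$. By \eqref{mono} and \eqref{psisup}, with probability tending to $1$,
\[
\|P_\eps(V-V')_{t_1}\|_\infty\lesssim\eps^{-4}e^{-3/\eps},\qquad\sup_{t_0\le t\le t_1}\|\Psi_t\|_\infty\le\eps^{-3/10}.
\]
We work on this event, and put $M=\eps^{-1/3}/4$. The function $u'=P_\eps V'$ solves
\[
(\partial_t+H)u'=P_\delta(-\la u'^3+F),\qquad F=f-g(\Psi+u')+\la u'^3 .
\]
As long as $\|u'\|_\infty\le2M$, we have
\[
\|F\|_\infty\lesssim\eps^{-3/4}+\eps^{-3/10}M^2+\eps^{-1/2}M=o(M^3).
\]
Also $\delta M^2\to0$. For large $n$, Lemma~\ref{damping} therefore applies on successive intervals of length $c_1M^{-2}$, up to the first time at which $\|u'\|_\infty=2M$. It gives $\|u'\|_\infty\le\frac32M$, so by continuity this time does not occur in $[t_0,t_1]$.

We conclude that $\|X_{t_1}\|_\infty\le\eps^{-3/10}+2M+o(1)\le\eps^{-1/3}$. Since $X_{t_1}$ has law $\rho_n$, the result follows.
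\end{proof}

\subsection{Proof of Theorem \ref{main} $(ii)$}

Uniqueness is Corollary~\ref{mixing} $(b)$. Start the smoothed scheme at time $0$ from a sample of $\rho_n$, independent of the noise, and launch the diagrams at time $-1$. Let $K$ be the supremum over $n$ of the sizes of the data up to time $1$. It is finite by Proposition~\ref{smoothed}.

By Proposition~\ref{large} and \eqref{psisup}, with probability tending to $1$ we have $\|u_0\|_\infty\le M:=2\eps^{-1/3}$ and $M\ge M_K$. Since $\delta M^2\to0$, Proposition~\ref{apriori} gives $\|X_1\|_{-\al}\lesssim K^{20}$ on this event. The law of $X_1$ is $\rho_n$, so
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\rho_n(\cE\setminus B_R)=0 .
\]
Together with Corollary~\ref{flow} $(a)$, this shows that for bounded Lipschitz $F$ and $t>0$,
\begin{equation}\label{semiconv}
\int\big|\cP_t^{(n)}F-\cP_tF\big|\,d\rho_n\longrightarrow0 .
\end{equation}
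Since $\rho_n(F)=\rho_n(\cP^{(n)}_tF)$, we deduce that
\[
\limsup_n|\rho_n(F)-\rho(F)|\le\sup_\phi|\cP_tF(\phi)-\rho(F)| .
\]
The right-hand side tends to $0$ as $t\to\infty$, by \eqref{doeblin}. Hence $\rho_n\to\rho$ weakly.

Finally, let $F,F'$ be bounded and Lipschitz. The functions $\cP_tF$ and $\cP_tF'$ are continuous. So \eqref{semiconv} allows us to pass to the limit in $\rho_n(F'\cP_t^{(n)}F)=\rho_n(F\cP_t^{(n)}F')$. This proves reversibility.\qed

\section{Rate of convergence and synchronisation}\label{sec:rate}

\subsection{Proof of Theorem \ref{main} $(iii)$}

The strong Feller property and the equivalence of measures are in Corollary~\ref{mixing}. By reversibility and continuity of paths, $(\cP_t)$ is a strongly continuous self-adjoint semigroup on $L^2(\rho)$. The measure $\rho$ is not a Dirac mass. Otherwise every $\cP_t(\phi,\cdot)$ with $t>0$ would be that same mass, contradicting continuity at $t=0$.

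We also write $\rho$ for the projection $F\mapsto\rho(F)$. By the spectral theorem, $\cP_t-\rho$ has norm $e^{-\gamma t}$ on $L^2(\rho)$, where $\gamma\in[0,\infty)$ is the spectral gap. Its norm on $L^\infty(\rho)$ is at most the supremum in \eqref{sharp}. By symmetry, so is its norm on $L^1(\rho)$. The Riesz--Thorin theorem gives the lower bound in \eqref{sharp}, and then \eqref{doeblin} gives $\gamma\ge\gamma_0>0$.

Next we show that $\cP_t$ is compact on the space $\mathbb B$ of bounded Borel functions, for $t>0$. The sets $\mathcal K_R=\{\|\phi\|_{-1/2-\ka}\le R\}$ are compact in $\cE$, because the blocks $\Pi_j$ have finite rank. By \eqref{down},
\[
\sup_\phi\cP_{t/2}(\phi,\cE\setminus\mathcal K_R)\to0\qquad(R\to\infty).
\]
Let $(F_k)$ be bounded in $\mathbb B$. By Corollary~\ref{mixing} $(a)$ and Ascoli's theorem, a subsequence of $(\cP_{t/2}F_k)$ converges uniformly on each $\mathcal K_R$. Along it, $\cP_tF_k$ converges uniformly on $\cE$, as claimed. Hence $\cP_t$ is compact on $L^\infty(\rho)$, then on $L^1(\rho)$ by duality, and on $L^2(\rho)$ by interpolation \cite[Theorem 1.6.1]{Dav}.

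Let $\mathcal Q=\cP_1-\rho$, a compact operator on the complexification of $\mathbb B$. Let $z\neq0$ be an eigenvalue, and let $F$ belong to its generalised eigenspace. If $F=0$ $\rho$-almost everywhere, then $\mathcal QF=0$ everywhere, by Corollary~\ref{mixing} $(c)$. Since $\mathcal Q$ is invertible on that eigenspace, $F=0$. So the generalised eigenspace embeds into $L^2(\rho)$, where $\mathcal Q$ is self-adjoint with norm $e^{-\gamma}$.

It follows that $|z|\le e^{-\gamma}$ and that $z$ is semisimple. The Riesz decomposition of $\mathcal Q$ then gives $\|\mathcal Q^k\|_{\mathbb B\to\mathbb B}\lesssim e^{-\gamma k}$. Since $\cP_t-\rho=\cP_{t-k}\mathcal Q^k$ for $1\le k\le t$, this is the upper bound in \eqref{sharp}.\qed

\subsection{Proof of Theorem \ref{main} $(iv)$}

By \eqref{down}, there is an $\cF_1$-measurable variable $M$ such that, for all $\phi$,
\[
\phi^-\le X_1^\phi\le\phi^+,\qquad\phi^\pm:=\Psi_1-\la\Up_1\pm M\in\cE .
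\]
By Corollary~\ref{flow} $(b)$, the function $d_t=\Phi_{1,t}\phi^+-\Phi_{1,t}\phi^-$ dominates $|X_t^\phi-X_t^{\phi'}|$ for all $\phi,\phi'$. Applying \eqref{down} on $[t-1,t]$, we see that $\Lambda_t=\|d_t\|_\si$ has moments bounded uniformly in $t\ge2$.

For $x\in\R^3$ and $0<\tau\le1$, put $\ell(\phi)=(P_\tau\phi)(x)$. By (T3) and \eqref{down}, $\sup|\cP_1\ell|\lesssim\tau^{-\al/2}$. The Markov property and \eqref{sharp} give $\E[P_\tau d_t(x)]\lesssim\tau^{-\al/2}e^{-\gamma t}$. Moreover $\|(1-P_\tau)d_t\|_\infty\lesssim\tau^{1/4}\Lambda_t$. With $\tau=e^{-\gamma t}$, we obtain $\sup_x\E\,d_t(x)\lesssim e^{-\gamma t/4}$. Hence
\[
\E\,\mathcal I_t\lesssim e^{-\gamma t/4},\qquad\mathcal I_t:=\int\langle x\rangle^{-4}d_t(x)\,dx .
\]
Put $d=\|d_t\|_\infty$, so that $d\lesssim\Lambda_t$, and assume $d>0$. By (T1), $d_t$ has $\mathcal C^{1/2}$ norm $O(\Lambda_t)$, and $d_t(x)\lesssim\Lambda_t\langle x\rangle^{-1/2}$. So $d_t\ge d/2$ on a ball of radius $c(d/\Lambda_t)^2$ contained in $\{\langle x\rangle\le C(\Lambda_t/d)^2\}$. Since $d_t\ge0$, this gives $d^{15}\lesssim\Lambda_t^{14}\,\mathcal I_t$.

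Consequently $d^p\lesssim\Lambda_t^{p-1/30}\mathcal I_t^{1/30}$ for $p\ge1$. H\"older's inequality proves the claim, with $\gamma'=\gamma/120$.\qed

\section{Diagrams of the smoothed scheme}\label{sec:diagrams}

We prove Proposition~\ref{smoothed}. In this section $\eps=\eps_n$, $B=1-P_{2\eps}$, and $Y,\Up$ denote the \emph{plain} diagrams on $[0,T]$. The diagrams $\Psi$ and $Z_2$ are the same in both schemes. The other components of $Z$ differ by
\[
B\Up,\qquad\Psi\circ B\Up,\qquad Z_2\circ BY-\mathfrak b,\qquad Z_2\circ B\Up-3\mathfrak b\Psi,
\]
where $\mathfrak b=\E[Z_2\,BY]$. The first difference tends to $0$, by (T3) and Proposition~\ref{plain} applied with $\ka/2$ and with $2\ka$.

\subsection{Reduction to ordinary products}

Let $\eta>0$. By Proposition~\ref{plain}, (T3) and \eqref{psisup}, almost surely and uniformly on $[0,T]$,
\[
\|B\Up\|_\infty\lesssim\eps^{\frac14-\eta},\quad\|BY\|_\infty\lesssim\eps^{\frac12-\eta},\quad\|\Psi\|_\infty\lesssim\eps^{-\frac14-\eta},\quad\|Z_2\|_\infty\lesssim\eps^{-\frac12-\eta}.
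\]
By interpolation, $\|\Psi\|_{-a}\lesssim\eps^{\frac a2-\frac14-\eta}$ for $0<a\le\frac12$, and $\|Z_2\|_{-a}\lesssim\eps^{\frac a2-\frac12-\eta}$ for $0<a\le1$. By (T2),
\[
\|f\prec g\|_{-a}+\|g\prec f\|_{-a}\lesssim\|f\|_{-a}\|g\|_\infty\qquad(a>0).
\]
So the paraproducts of the pairs $(\Psi,B\Up)$ and $(Z_2,BY)$ tend to $0$ in $\mathcal C_T\B^{-\ka/2}$. Those of $(Z_2,B\Up)$ tend to $0$ in $\mathcal C_T\B^{-1/2-\ka}$. We are left with
\[
\cT_1=\Psi\,B\Up,\qquad\cT_2=Z_2\,BY-\mathfrak b,\qquad\cT_3=Z_2\,B\Up-3\mathfrak b\Psi .
\]
Put $\omega_1=\omega_2=0$ and $\omega_3=\frac14$. It suffices to prove that $\cT_i\to0$ almost surely in $\mathcal C_T^{-\omega_i-\ka}L^\infty$.

\subsection{Loss of memory}

\begin{lemma}\label{memory}
Uniformly in $x\in\R^3$, $t\le T$ and $\tau\ge0$,
\[
\big\|\E[\cT_i(t,x)\mid\cF_{t-\tau}]\big\|_{L^2(\Omega)}\lesssim|\log\eps|\;\eps^{\frac14}(\eps+\tau)^{-\frac14-\omega_i}.
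\]
\end{lemma}

\begin{proof}
For $0<s<t$ and $y\in\R^3$, write
\[
\psi=\Psi_t(x),\quad\psi'=\Psi_s(y),\quad C=\E[\psi\psi'],\quad k=(p_{t-s}-p_{t-s+2\eps})(x,y),
\]
and put $v=\eps+t-s$ and $\bar\tau=\eps+\tau$. The product formula for Wick polynomials gives
\begin{align*}
\cT_1&=\iint k\,\big[\wick{\psi\psi'^3}+3C\,\wick{\psi'^2}\big]\,dy\,ds,\\
\cT_2&=\iint k\,\big[\wick{\psi^2\psi'^2}+4C\,\wick{\psi\psi'}\big]\,dy\,ds,\\
\cT_3&=\iint k\,\big[\wick{\psi^2\psi'^3}+6C\,\wick{\psi\psi'^2}+6C^2(\psi'-\psi)\big]\,dy\,ds .
\end{align*}
We have $C=\frac12\int_{t-s+2\eps}^{t+s+2\eps}p_r(x,y)\,dr$. By \eqref{kernel},
\begin{equation}\label{kC}
0\le C\lesssim v^{-\frac12},\qquad\int|k|\Big(1+\frac{|x-y|}{\sqrt v}\Big)dy\lesssim\frac\eps v .
\end{equation}
For the second bound, estimate the two kernels separately if $t-s\le\eps$, and use the time derivative otherwise.

Conditioning on $\cF_{t-\tau}$ replaces $\psi,\psi'$ in each Wick product by their conditional expectations $\bar\psi,\bar\psi'$. The $L^2$ norm of a Wick product is at most a constant times the product of the $L^2$ norms of its factors \cite[Chapters 3 and 4]{Jan}. Here
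\[
\bar\psi'=\int_0^{\min(s,t-\tau)}\!\!\int p_{s-r+\eps}(y,z)\,W(dr,dz),
\]
which is $0$ if $\tau\ge t$, and $\bar\psi$ is given by the same formula at $(t,x)$. Writing $\|\cdot\|$ for the norm of $L^2(\Omega)$, we claim that
\begin{equation}\label{cond}
\begin{gathered}
\|\bar\psi\|\lesssim\bar\tau^{-\frac14},\qquad\|\bar\psi'\|\lesssim\min\big(\eps^{-\frac14},\ \bar\tau^{-\frac14}(v/\eps)^{\frac14}\big),\\
\|\bar\psi'-\bar\psi\|\lesssim\bar\tau^{-\frac34}\big(|x-y|+\sqrt v\big)+\eps^{-\frac14}\1_{\{2v\ge\bar\tau\}} .
\end{gathered}
\end{equation}
If $t-s>\tau/2$, then $2v\ge\bar\tau$, and the bound $\|\psi\|+\|\psi'\|\lesssim\eps^{-1/4}$ suffices for the last two estimates. If $t-s\le\tau/2$, all the heat kernels involved have time parameter at least $\bar\tau/2$. By \eqref{kernel}, the $L^2(\R^3)$ norms of $p_r(x,\cdot)$, $\nabla_xp_r(x,\cdot)$ and $\partial_rp_r(x,\cdot)$ are $O(r^{-3/4})$, $O(r^{-5/4})$ and $O(r^{-7/4})$. It\^o's isometry then gives \eqref{cond}.

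We now apply Minkowski's inequality, with \eqref{kC} and \eqref{cond}, and integrate over $\eps\le v\le T+\eps$.

\noindent$\bullet$ The term $\wick{\psi\psi'^3}$ contributes $O(\bar\tau^{-1/4}\eps^{1/4}|\log\eps|)$. The term $\wick{\psi^2\psi'^2}$ contributes $O(\bar\tau^{-1/2}\eps^{1/2}|\log\eps|)$. The term $\wick{\psi^2\psi'^3}$ contributes $O(\bar\tau^{-1/2}\eps^{1/4}|\log\eps|)$.

\noindent$\bullet$ The terms $C\,\wick{\psi'^2}$ and $C\,\wick{\psi\psi'}$ contribute at most a constant times
\[
\int\frac\eps v\,v^{-\frac12}\,\bar\tau^{-\frac14}\Big(\frac v\eps\Big)^{\frac14}\eps^{-\frac14}\,dv\lesssim\eps^{\frac14}\bar\tau^{-\frac14}.
\]
The term $C\,\wick{\psi\psi'^2}$ has one more factor $\bar\tau^{-1/4}$.

\noindent$\bullet$ The term $C^2(\psi'-\psi)$ contributes at most a constant times
\[
\int\frac\eps{v^2}\big(\bar\tau^{-\frac34}\sqrt v+\eps^{-\frac14}\1_{\{2v\ge\bar\tau\}}\big)dv\lesssim\eps^{\frac12}\bar\tau^{-\frac34}+\eps^{\frac34}\bar\tau^{-1}\lesssim\eps^{\frac14}\bar\tau^{-\frac12}.
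\]
Since $\eps\le\bar\tau$, these bounds prove the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{smoothed}}

Fix $i$, and omit it from the notation. We use a dyadic martingale decomposition, of a kind familiar from limit theorems for additive functionals (compare \cite{MaW}). Put $\tau_0=0$ and $\tau_j=2^j\eps$ for $j\ge1$, and let
\[
\cT^j(t,x)=\E[\cT(t,x)\mid\cF_{t-\tau_j}]-\E[\cT(t,x)\mid\cF_{t-\tau_{j+1}}].
\]
Since $\cT$ is centred and independent of $\cF_0$, it is the finite sum of the $\cT^j$. The variables $\cT^j(r,x)$ and $\cT^j(r',x)$ are orthogonal when $|r-r'|\ge\tau_{j+1}$. Therefore, with $\ell=t-s$, the integral $F_{s,t}=\int_s^t\cT(r,\cdot)\,dr$ satisfies
\begin{align*}
\|F_{s,t}(x)\|_{L^2(\Omega)}&\lesssim\sum_{j\ge0}|\log\eps|\,\eps^{\frac14}(2^j\eps)^{-\frac14-\omega}\min\big(\ell,(2^j\eps\ell)^{\frac12}\big)\\
&\lesssim|\log\eps|\,\eps^{\frac\ka2}\,\ell^{1-\omega-\frac\ka2}.
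\end{align*}
In the last step we bounded the minimum by $\ell^{1-\omega-\ka/2}(2^j\eps)^{\omega+\ka/2}$. By hypercontractivity, the same estimate holds in every $L^p(\Omega)$.

It remains to take the supremum in $x$. The space $\B^2$ is an algebra, and $\Psi^{(n)}=P_{\eps_{n+1}}\Psi^{(n+1)}$. So the norm of $F_{s,t}$ in $L^p(\Omega;\B^2)$ is $O(\eps^{-k}\ell)$, for some $k$ independent of $p$. By Lemma~\ref{ladder}, the $\B^2$ norm of a function $F$ controls $\|\nabla F\|_\infty$ and $\|\langle x\rangle F\|_\infty$. Averaging over balls of radius $1/R$, we find, for $R\ge1$,
\[
\|F\|_\infty\lesssim R^{3/p}\|F\|_{L^p(|x|\le R+1)}+R^{-1}\|F\|_{\B^2}.
\]
Take $R=\eps^{-k-1}$ and $p$ large. Then
\[
\big(\E\|F_{s,t}\|_\infty^p\big)^{1/p}\lesssim\eps^{\frac\ka4}|t-s|^{1-\omega-\frac\ka2}.
\]
By Kolmogorov's criterion, the norm of $\cT$ in $\mathcal C_T^{-\omega-\ka}L^\infty$ has expectation $O(\eps_n^{\ka/4})$. This is summable in $n$, so $\cT\to0$ almost surely.\qed

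\section{Renormalization sequences}\label{sec:renorm}

We prove Lemma~\ref{masses}, with $\eps=\eps_n$. By Mehler's formula, $G_r^{(n)}\lesssim(r+\eps)^{-1/2}e^{-r}$. Inserting this in \eqref{counter} gives $\|\fc_\delta^{(n)}\|_\infty\lesssim\eps^{-1/2}+|\log\eps|$.

Put $\Gamma_{r,v,v'}(x)=\int(p_rp_vp_{v'})(x,y)\,dy$. The covariance of $\Psi$ gives
\[
c^1_t(x)=\frac12\int_{2\eps}^{2t+2\eps}p_v(x,x)\,dv,\qquad c^2_t=\frac12\int_{O_t}\Gamma_{r+\delta,v,v'}\,dr\,dv\,dv',
\]
where
\[
O_t=\{0<r<t,\ \ r+2\eps<v,v'<2t-r+2\eps\}.
\]
With $t=\infty$, these formulas give $\fc_\delta^{(n)}=3\la c^1_\infty-9\la^2c^2_\infty$. Hence
\begin{equation}\label{mform}
m_t^{(n)}(x)=\frac{3\la}2\int_{2t+2\eps}^\infty p_v(x,x)\,dv-\frac{9\la^2}2\int_{O_\infty\setminus O_t}\Gamma_{r+\delta,v,v'}(x)\,dr\,dv\,dv' .
\end{equation}
Let $t\ge1$. The first integrand is $(2\pi\sinh2v)^{-3/2}e^{-|x|^2\tanh v}$, whose $\B^1$ norm is $O(e^{-3v})$.

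In the second integral we may assume $v\le v'$, by symmetry. On $O_\infty\setminus O_t$ we then have $r\le v\le v'$ and $v'\ge1$. Computing the Gaussian integral, we find
\[
\Gamma_{r+\delta,v,v'}(x)=\Gamma_{r+\delta,v,v'}(0)\,e^{-\beta|x|^2},\qquad\beta=\frac{ab}{a+b},
\]
where $a$ is the sum of the hyperbolic cotangents of $r+\delta,v,v'$, and $b$ is the sum of their hyperbolic tangents. Since $a\ge b$ and $\tanh1\le b\le3$, the number $\beta$ stays in a compact subset of $(0,\infty)$. Bounding $p_v$ and $p_{v'}$ by their maxima, we obtain
\[
\|\Gamma_{r+\delta,v,v'}\|_{\B^1}\lesssim v^{-3/2}e^{-3v'} .
\]
This is integrable on $\{0<r\le v\le v',\ v'\ge1\}$.

By dominated convergence, \eqref{mform} defines a continuous $\B^1$-valued function of $(t,\eps,\delta)\in[1,T]\times[0,1]^2$. So $m^{(n)}$ converges uniformly on $[1,T]$, in both schemes, to the value of this function at $\eps=\delta=0$.\qed

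\end{document}
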